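\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Gibbs measures for exterior equivariant wave maps]{A short construction of the invariant Gibbs measures of exterior equivariant wave maps}
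\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann proved that the equation for $k$-equivariant wave maps from $\R^3\setminus B(0,1)$ into $\mathbb{S}^3$ has an invariant Gibbs measure in every topological degree. We give a short, self-contained proof of this theorem. The classical Gaussian bound for cosine interactions controls the fourth moment of the finite-volume Gibbs measures. By Jensen's inequality, this single moment makes their densities with respect to explicit Gaussian measures uniformly integrable. The argument needs neither the operator linearized at the soliton nor a variational formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $k$-equivariant wave map from the exterior of the unit ball in $\R^3$ into $\mathbb{S}^3$ is described by its polar angle $\phi=\phi(t,r)$. With a Dirichlet condition on the unit sphere, this angle solves
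\begin{equation}\label{eq:phi}
\begin{cases}
\partial_t^2\phi-\partial_r^2\phi-\dfrac2r\partial_r\phi+\dfrac{k(k+1)}{2r^2}\sin(2\phi)=0, & (t,r)\in\R\times(1,\infty),\\[1ex]
\phi(t,1)=0,\qquad (\phi,\partial_t\phi)|_{t=0}=(\phi_0,\phi_1).
\end{cases}
\end{equation}
The Hamiltonian of \eqref{eq:phi} is
\begin{equation}\label{eq:energy}
E_k(\phi_0,\phi_1)=\frac12\int_1^\infty\Big(r^2\phi_1^2+r^2(\partial_r\phi_0)^2+k(k+1)\sin^2\phi_0\Big)\dd r.
\end{equation}
At finite energy, $\phi_0$ has a limit $n\pi$ at infinity. The integer $n$ is the topological degree, and by symmetry one may take $n\ge0$. In each degree the energy has a unique minimizer $(Q_{n,k},0)$, the topological soliton \cite{BCM12,LS13,KLLS15}. The model goes back to \cite{BSSS92}, and its finite-energy dynamics were determined in \cite{LS13,KLS14,KLLS15}: every solution is global and scatters to the soliton of its degree.

The statistical mechanics of \eqref{eq:phi} concerns much rougher solutions. On bounded intervals, invariant Gibbs measures for wave and Schr\"odinger equations were obtained in \cite{Fri85,Zhi94,Bou94}. For wave equations, the infinite-volume limit was treated by McKean and Vaninsky \cite{MV94} in one dimension and by Xu \cite{Xu14} for the radial cubic equation on $\R^3$. Bringmann \cite{Bri24} constructed an invariant Gibbs measure around each $Q_{n,k}$, and deduced that soliton resolution fails for almost all data. More recently, sine-Gordon measures in topological sectors were studied in \cite{SSS25}.

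Formally, the Gibbs measure of degree $n$ is
\[
\mathrm{d}\vec\mu_{n,k}=Z^{-1}\exp\big(-E_k(\phi_0,\phi_1)\big)\dd\phi_0\dd\phi_1,\qquad \phi_0(1)=0,\quad \phi_0(\infty)=n\pi.
\]
As in \cite{Bri24}, it is defined as the limit of the Gibbs measures $\vec\mu_{n,k,R}$ on $[1,R]$ with boundary value $\phi_0(R)=Q_{n,k}(R)$. These measures are recalled in Definition \ref{def:gibbs}, and the weighted H\"older spaces below in Definition \ref{def:spaces}. Our purpose is to give a simpler proof of the main theorem of \cite{Bri24}.

\begin{theorem}[{\cite[Theorem 1.2]{Bri24}}]\label{thm:main}
Let $n\ge0$, $k\ge1$, and $0<\delta<1/2$, and set
\[
\cS_{n,k}:=\Big\{(\phi_0,\phi_1)\colon r(\phi_0-Q_{n,k})\in C_0^{0,1/2-\delta,-1/2-\delta},\ \ r\phi_1\in C^{-1,1/2-\delta,-1/2-\delta}\Big\}.
\]
\begin{enumerate}[label=(\roman*)]
\item The Gibbs measure exists and is supported on $\cS_{n,k}$. That is, there is a unique probability measure $\vec\mu_{n,k}$ on $\cS_{n,k}$ such that $\vec\mu_{n,k,R}\to\vec\mu_{n,k}$ weakly on every interval $[1,L]$ as $R\to\infty$.
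\item Equation \eqref{eq:phi} is globally well-posed for all data in $\cS_{n,k}$.
\item The flow of \eqref{eq:phi} preserves $\vec\mu_{n,k}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof also gives a formula. Under $\vec\mu_{n,k}$, the law of $r(\phi_0-Q_{n,k})$ has a positive, explicit density with respect to the law of
\begin{equation}\label{eq:X}
X(r):=r^{-k}\int_1^r\rho^k\dd B(\rho),
\end{equation}
where $B$ is a Brownian motion. This Gaussian process does not depend on $n$.
\end{remark}

The difficulty lies in (i). In \cite{Bri24}, the reference Gaussian measures come from the linearized operator $-\partial_r^2+k(k+1)r^{-2}\cos(2Q_{n,k})$. They are controlled through the coercivity of this operator, resolvent expansions, and estimates for its Green's functions. The density is then bounded in $L^p$, for some $p>1$, by the Bou\'e--Dupuis formula and the method of \cite{BG20}.

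We replace both steps. Our reference measure $\fg_R$ is the law of \eqref{eq:X} pinned at $r=R$, so its limit is explicit (Section \ref{sec:gaussian}). In the variable $\psi=r(\phi_0-Q_{n,k})$, the Gibbs measure on $[1,R]$ takes the form
\[
\mathrm{d}\nu_R=Z_R^{-1}e^{U_R}\dd\fg_R,\qquad 0\le U_R\lesssim1+\int_1^Rr^{-4}\psi^4\dd r.
\]
The exponent has the unfavorable sign. Instead of estimating $e^{U_R}$ under $\fg_R$, we estimate $U_R$ under $\nu_R$ (Section \ref{sec:gibbs}). This is easy because the interaction is essentially a cosine, whose exponential is positive definite. It follows that $\psi(r)$ has Brownian moments under $\nu_R$, and hence $\E_{\nu_R}[U_R]\lesssim1$. Jensen's inequality then bounds $Z_R$ and makes the densities uniformly integrable, which is all that the limit $R\to\infty$ requires. We do not recover the $L^p$ bounds of \cite{Bri24}, which are not part of Theorem \ref{thm:main}.

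The Gaussian bound for cosine interactions (Lemma \ref{lem:domination}) is not new. It belongs to the Coulomb gas theory of Fr\"ohlich \cite{Fro76} and Fr\"ohlich--Park \cite{FP78}; see \cite{BW24} for a recent use of such inequalities. Obtaining uniform integrability from an entropy bound is also standard. Our contribution is the observation that these two facts suffice here. The function spaces and the change of variables are taken from \cite{Bri24}, where the Green's function in Section \ref{sec:gaussian} also appears, as the case $n=0$.

For the dynamics (Section \ref{sec:dynamics}) we keep the usual plan: Galerkin approximation as in \cite{Fri85,Zhi94,Bou94}, followed by finite speed of propagation as in \cite{MV94,Xu14,Bri24}. We shorten it by approximating only the position, and only in $L^2$, so that no estimates for frequency projections are needed. No result of \cite{Bri24} is used in the proofs.

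\section{Preparations}

\subsection{Notation}
We fix $n$, $k$, and $\delta$, and abbreviate
\[
\lambda:=k(k+1),\qquad Q:=Q_{n,k},\qquad q:=Q-n\pi,\qquad \alpha:=\tfrac12-\delta,\qquad\kappa:=-\tfrac12-\delta.
\]
Constants implicit in $\lesssim$ never depend on $r$ or $R$. The bracket $\langle\cdot,\cdot\rangle$ is the $L^2(\mathrm{d}r)$ pairing. Brownian motions start from $0$ at $r=1$.

\subsection{Function spaces}

\begin{definition}[Weighted H\"older spaces]\label{def:spaces}
For $f\colon[1,\infty)\to\R$, $0<\alpha'\le1$, and $\kappa'\le0$, put
\[
\|f\|_{\alpha',\kappa'}:=\sup_{r}r^{\kappa'}|f(r)|+\sup_{r\ne\rho}\,\max(r,\rho)^{\kappa'}\frac{|f(r)-f(\rho)|}{|r-\rho|^{\alpha'}}.
\]
The space $C_0^{0,\alpha,\kappa}$ consists of the functions in the $\|\cdot\|_{\alpha,\kappa}$-closure of $C_c^\infty([1,\infty))$ that vanish at $r=1$. The space $C^{-1,\alpha,\kappa}$ is the completion of $C_c^\infty([1,\infty))$ in the norm $g\mapsto\|\int_1^rg\|_{\alpha,\kappa}$. We write $\cH:=C_0^{0,\alpha,\kappa}\times C^{-1,\alpha,\kappa}$, which is a separable Banach space.
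\end{definition}

\emph{Weak convergence on $[1,L]$} means weak convergence of the laws of the restrictions to $[1,L]$, in the norm of $\cH$ with all suprema taken over $[1,L]$.

\begin{lemma}[Membership criterion]\label{lem:spaces}
Let $\alpha<\alpha'\le1$ and $\kappa<\kappa'\le0$. If $f(1)=0$ and $\|f\|_{\alpha',\kappa'}<\infty$, then $f\in C_0^{0,\alpha,\kappa}$ and $\|f\|_{\alpha,\kappa}\lesssim\|f\|_{\alpha',\kappa'}$. Moreover, $C^{-1,\alpha,\kappa}=\{v'\colon v\in C_0^{0,\alpha,\kappa}\}$.
\end{lemma}

\begin{proof}
Difference quotients with $|r-\rho|\ge1$ are controlled by the first supremum, and this gives the inequality. Cutting $f$ off smoothly at $r\sim M$ changes it by $O(M^{\kappa-\kappa'})$ in $\|\cdot\|_{\alpha,\kappa}$. The truncated function is $\alpha'$-H\"older, so the mollifications of its odd extension converge to it in $C^\alpha$. Thus $f\in C_0^{0,\alpha,\kappa}$.

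In particular, the primitives $\int_1^rg$ of functions $g\in C_c^\infty([1,\infty))$ lie in $C_0^{0,\alpha,\kappa}$, since they are bounded and Lipschitz. They include all test functions vanishing at $r=1$, which are dense. This proves the last claim.
\end{proof}

\subsection{Solitons and change of variables}
All we use about the soliton is that it is a smooth solution of
\begin{equation}\label{eq:Q}
(r^2Q')'=\tfrac\lambda2\sin(2Q),\qquad Q(1)=0,\qquad Q(\infty)=n\pi.
\end{equation}
Sharp asymptotics are known \cite{LS13,KLLS15}, but a crude bound is enough.

\begin{lemma}[Decay of the soliton]\label{lem:Q}
We have $|q(r)|\lesssim r^{-3/2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:Q}, $(r^2q')'=cq$ with $c(r)\to\lambda\ge2$. Choose $r_0$ with $c\ge1$ on $[r_0,\infty)$, and $b=Ar^{-3/2}$ with $b(r_0)\ge|q(r_0)|$. Since $(r^2b')'=\frac34b$, the functions $y=\pm q-b$ satisfy $(r^2y')'\ge cy$ on $[r_0,\infty)$. Hence they have no positive interior maximum. As $y(r_0)\le0$ and $y(\infty)=0$, we get $y\le0$.
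\end{proof}

The map
\[
\cT(\psi_0,\psi_1):=\big(Q+r^{-1}\psi_0,\ r^{-1}\psi_1\big)
\]
is a bijection from $\cH$ onto $\cS_{n,k}$, and we use it to transport the metric and the notion of weak convergence. By \eqref{eq:Q}, the substitution $\phi=Q+\psi/r$ turns \eqref{eq:phi} into
\begin{equation}\label{eq:psi}
\partial_t^2\psi-\partial_r^2\psi=-F(r,\psi),\qquad F(r,\psi):=\frac{\lambda}{2r}\Big(\sin\big(2Q+2\psi/r\big)-\sin(2Q)\Big).
\end{equation}
Note that
\begin{equation}\label{eq:F}
|F|\le\lambda r^{-1}\qquad\text{and}\qquad|\partial_\psi F|\le\lambda r^{-2}.
\end{equation}

We consider \eqref{eq:psi} on $[1,R]$, where $1<R\le\infty$, with zero Dirichlet conditions at the finite endpoints. The data are $(\psi_0,\psi_1)=(\psi_0,v')$, where $\psi_0$ and $v$ are continuous and $\psi_0$ satisfies the boundary conditions. Extend $\psi_0$ oddly and $v$ evenly across the finite endpoints, and let $F[\psi]$ be the odd extension of $r\mapsto F(r,\psi(r))$. As usual, a solution is a continuous function satisfying d'Alembert's formula
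\begin{equation}\label{eq:dAlembert}
\psi(t,r)=\frac{\psi_0(r+t)+\psi_0(r-t)}2+\frac{v(r+t)-v(r-t)}2-\frac12\int_0^t\!\int_{r-t+s}^{r+t-s}F[\psi(s)](\rho)\dd\rho\dd s.
\end{equation}
Because $F$ is bounded and globally Lipschitz in $\psi$, Picard iteration for the last term in the supremum norm yields a unique global solution.

\subsection{Restriction to finite intervals}
Let $R<\infty$ and $\psi_0(1)=\psi_0(R)=0$. Integrating by parts and using \eqref{eq:Q}, we find that the energy \eqref{eq:energy} of $\cT(\psi_0,\psi_1)$ on $[1,R]$ equals a constant plus $\frac12\int_1^R(\psi_1^2+(\psi_0')^2)\dd r+V_R(\psi_0)$, where
\begin{equation}\label{eq:V}
V_R(\psi):=\frac\lambda2\int_1^R\Big(\sin^2\big(Q+\psi/r\big)-\sin^2Q-\sin(2Q)\,\psi/r\Big)\dd r.
\end{equation}
The $L^2$-gradient of $V_R$ is $F(\cdot,\psi)$. Since $V_R(0)=0$, \eqref{eq:F} shows that
\begin{equation}\label{eq:Vlip}
V_R\text{ is Lipschitz on }L^2([1,R])\qquad\text{and}\qquad|V_R(\psi)|\le\lambda\|\psi\|_{L^2}.
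\end{equation}

\begin{definition}[Gibbs measures on finite intervals]\label{def:gibbs}
Let $\fb_R$ be the law of the Brownian bridge on $[1,R]$. Let $\fw_R$ be white noise on $[1,R]$, that is, the law of the derivative of a Brownian motion. Define probability measures by
\[
\mathrm{d}\nu_R\propto e^{-V_R}\dd\fb_R,\qquad\vec\nu_R:=\nu_R\otimes\fw_R,\qquad\vec\mu_{n,k,R}:=\cT_\#\vec\nu_R.
\]
\end{definition}

The weight $e^{-V_R}$ is integrable by \eqref{eq:Vlip}, since the supremum of a Brownian bridge has Gaussian tails.

\begin{remark}
In \cite{Bri24}, the quadratic part $\frac\lambda2\int_1^R\cos(2Q)r^{-2}\psi^2\dd r$ of $V_R$ is absorbed into the Gaussian measure, which gives the same $\nu_R$. The velocity there is the derivative $W'-W(R)/(R-1)$ of a Brownian bridge rather than the derivative $W'$ of a Brownian motion. As $W(R)/R\to0$, the limit is unaffected. Thus the measure constructed below is the measure of \cite{Bri24}.
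\end{remark}

\section{Gaussian measures}\label{sec:gaussian}

We realize all reference measures on one probability space $(\Omega,\bP)$, which carries two independent Brownian motions $B$ and $W$. With $X$ as in \eqref{eq:X}, set
\[
a(r):=\frac{r^{k+1}-r^{-k}}{2k+1}\qquad\text{and}\qquad X_R(r):=X(r)-\frac{a(r)}{a(R)}X(R),\quad1\le r\le R.
\]

\begin{proposition}[Gaussian measures]\label{prop:gaussian}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The law $\fg_R$ of $X_R$ is given by $\mathrm{d}\fg_R\propto\exp\big(-\frac\lambda2\int_1^Rr^{-2}\psi^2\dd r\big)\dd\fb_R$.
\item Almost surely, $(X,W')\in\cH$.
\item Almost surely, there is $K<\infty$ such that $|X(r)|+|X_R(r)|\le Kr^{2/3}$ for all $1\le r\le R$, and $X_R-X\to0$ in $C^1([1,L])$ for every $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The weighted bridge is the centered Gaussian process whose covariance is the Dirichlet Green's function of $-\partial_r^2+\lambda r^{-2}$ on $[1,R]$. To see this standard fact, expand the bridge in a basis of $H_0^1$ that is orthonormal for $\int(f')^2$ and diagonalizes the compact form $\lambda\int r^{-2}f^2$, with eigenvalues $\theta_j$. The weight only changes the variances of the independent coefficients from $1$ to $(1+\theta_j)^{-1}$.

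For $r\le\rho$, the It\^o isometry gives $\E[X(r)X(\rho)]=a(r)\rho^{-k}$, and therefore
\[
\E\big[X_R(r)X_R(\rho)\big]=a(r)\Big(\rho^{-k}-R^{-k}\frac{a(\rho)}{a(R)}\Big).
\]
The two factors solve $y''=\lambda r^{-2}y$, vanish at $1$ and $R$ respectively, and have Wronskian $1$. So this is the same Green's function.

(ii) Fix $0<\epsilon<\min(\delta,1/6)$, and let $\alpha'=1/2-\epsilon$ and $\kappa'=-1/2-\epsilon$. By Brownian scaling, the $\alpha'$-H\"older seminorm of $B$ on $[1,1+M]$ has mean $C_\epsilon M^\epsilon$. Summing over dyadic $M\ge1$ gives
\[
\E\|B\|_{\alpha',\kappa'}\lesssim\sum_MM^{\kappa'+\alpha'+\epsilon}=\sum_MM^{-\epsilon}<\infty,
\]
and the same holds for $W$. Integration by parts gives $X(r)=B(r)-kr^{-k}\int_1^r\rho^{k-1}B(\rho)\dd\rho$. Hence, almost surely, $X(r)=O(r^{1/2+\epsilon})$ and $(X-B)'=-kX/r$ is bounded. Thus $\|X\|_{\alpha',\kappa'}<\infty$, and Lemma \ref{lem:spaces} applies to $X$ and $W$.

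(iii) We have just seen that $X(r)=O(r^{2/3})$. Since $a(r)/r$ is increasing,
\[
|X_R(r)-X(r)|\le\frac rR|X(R)|=O(r^{2/3}),
\]
uniformly in $R\ge r$. Finally, $X(R)/a(R)\to0$.
\end{proof}

\section{Existence of the Gibbs measures}\label{sec:gibbs}

For $1<R\le\infty$, define
\[
U_R(\psi):=\int_1^R\cU\big(r,\psi(r)/r\big)\dd r,\qquad\cU(r,u):=\frac\lambda2\Big(u^2-\sin^2(Q+u)+\sin^2Q+u\sin(2Q)\Big).
\]
For finite $R$ we have $U_R=\frac\lambda2\int_1^Rr^{-2}\psi^2\dd r-V_R$. So Proposition \ref{prop:gaussian}(i) gives
\begin{equation}\label{eq:density}
\mathrm{d}\nu_R=Z_R^{-1}e^{U_R}\dd\fg_R,\qquad Z_R:=\E\big[e^{U_R(X_R)}\big].
\end{equation}
The function $\cU$ vanishes to second order at $u=0$, and $\partial_u^2\,\cU=2\lambda\sin^2(q+u)$. By Taylor's formula and Lemma \ref{lem:Q},
\begin{equation}\label{eq:Ubound}
0\le\cU(r,u)\le\lambda u^2\big(|q|+|u|\big)^2\lesssim r^{-6}+u^4.
\end{equation}
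The goal of this section is the following statement.

\begin{proposition}[Convergence of the densities]\label{prop:gibbs}
The constant $Z:=\E[e^{U_\infty(X)}]$ is finite, and
\[
D_R:=Z_R^{-1}e^{U_R(X_R)}\longrightarrow D:=Z^{-1}e^{U_\infty(X)}\qquad\text{in }L^1(\bP)\text{ as }R\to\infty.
\]
\end{proposition}

By \eqref{eq:density}, $\vec\nu_R$ is the law of $(X_R,W')$ on $[1,R]$ under $D_R\dd\bP$. Accordingly, we define
\begin{equation}\label{eq:nu}
\vec\nu:=\text{the law of }(X,W')\text{ under }D\dd\bP.
\end{equation}

\subsection{Moments of the Gibbs measures}
The first lemma is the classical Gaussian bound for cosine interactions; compare \cite{Fro76,FP78}.

\begin{lemma}[Gaussian domination]\label{lem:domination}
Let $R<\infty$ and $\Theta(\psi):=\exp\big(\frac\lambda4\int_1^R\cos(2\psi/r)\dd r\big)$. For every real continuous linear functional $\ell$ on $C([1,R])$,
\[
1\le\frac{\E_{\fb_R}[e^\ell\,\Theta]}{\E_{\fb_R}[\Theta]}\le\exp\Big(\tfrac12\E_{\fb_R}[\ell^2]\Big).
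\]
\end{lemma}

\begin{proof}
Both $\Theta$ and $\fb_R$ are even, so $e^\ell$ may be replaced by $\cosh\ell\ge1$. This gives the lower bound. For the upper bound, expand the exponential:
\[
\Theta=\sum_{m=0}^\infty\frac{(\lambda/8)^m}{m!}\sum_{\sigma\in\{\pm1\}^m}\int_{[1,R]^m}e^{i\zeta}\dd r_1\cdots\mathrm{d}r_m,\qquad\zeta:=2\sum_{j=1}^m\sigma_j\frac{\psi(r_j)}{r_j}.
\]
The coefficients are positive and have finite total mass. Each pair $(\ell,\zeta)$ is a centered Gaussian vector, so
\[
\big|\E_{\fb_R}[e^{\ell+i\zeta}]\big|=e^{\frac12\E_{\fb_R}[\ell^2]-\frac12\E_{\fb_R}[\zeta^2]}=e^{\frac12\E_{\fb_R}[\ell^2]}\,\E_{\fb_R}[e^{i\zeta}].
\]
Summing and integrating this identity proves the claim.
\end{proof}

\begin{lemma}[Uniform moment bound]\label{lem:moment}
There is $C_0=C_0(n,k)$ such that $\E_{\nu_R}[U_R]\le C_0$ for all $1<R<\infty$.
\end{lemma}

\begin{proof}
Since $\sin^2$ is $\pi$-periodic and $1$-Lipschitz, $|\sin^2(Q+u)-\sin^2u|\le|q|$ for every $u$. The right-hand side is integrable by Lemma \ref{lem:Q}. As $2\sin^2u=1-\cos(2u)$, it follows from \eqref{eq:V} that
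\[
-V_R=c_R+\log\Theta+\ell_R+O(1),\qquad\ell_R(\psi):=\frac\lambda2\int_1^R\sin(2Q)\frac{\psi}{r}\dd r.
\]
Here $c_R$ is a constant, and the error is bounded uniformly in $\psi$ and $R$. Under $\fb_R$, the variance of $\psi(r)$ is at most $r$. Hence
\[
\E_{\fb_R}[\ell_R^2]^{1/2}\le\lambda\int_1^\infty|q|\,r^{-1/2}\dd r\lesssim1.
\]
Apply the upper bound of Lemma \ref{lem:domination} to $\ell_R\pm\psi(r)/\sqrt r$ and the lower bound to $\ell_R$. This yields
\[
\E_{\nu_R}\big[e^{\pm\psi(r)/\sqrt r}\big]\lesssim\frac{\E_{\fb_R}[e^{\ell_R\pm\psi(r)/\sqrt r}\,\Theta]}{\E_{\fb_R}[e^{\ell_R}\,\Theta]}\lesssim1.
\]
In particular, $\E_{\nu_R}[\psi(r)^4]\lesssim r^2$. By \eqref{eq:Ubound}, we conclude that $\E_{\nu_R}[U_R]\lesssim\int_1^R(r^{-6}+r^{-2})\dd r\lesssim1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gibbs}}
By \eqref{eq:density}, Jensen's inequality, and Lemma \ref{lem:moment},
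\[
Z_R^{-1}=\E_{\nu_R}\big[e^{-U_R}\big]\ge e^{-C_0}.
\]
Consequently,
\[
\E\big[U_R(X_R)\,e^{U_R(X_R)}\big]=Z_R\,\E_{\nu_R}[U_R]\le C_0e^{C_0}.
\]
Since $U_R\ge0$, the family $e^{U_R(X_R)}$ is uniformly integrable.

By \eqref{eq:Ubound} and Proposition \ref{prop:gaussian}(iii), the integrand of $U_R(X_R)$ converges pointwise to that of $U_\infty(X)$, and it is bounded by a multiple of $r^{-6}+K^4r^{-4/3}$. Thus $U_R(X_R)\to U_\infty(X)$ almost surely, by dominated convergence. Vitali's theorem now gives $e^{U_R(X_R)}\to e^{U_\infty(X)}$ in $L^1(\bP)$. In particular, $Z_R\to Z\in[1,e^{C_0}]$, and the proposition follows.\qed

\section{Dynamics}\label{sec:dynamics}

\subsection{Global well-posedness}

\begin{proposition}[Global well-posedness]\label{prop:gwp}
Let $R=\infty$ and $(\psi_0,\psi_1)\in\cH$. The solution of \eqref{eq:dAlembert} satisfies $(\psi,\partial_t\psi)\in C(\R;\cH)$. The flow maps $\Psi_t\colon(\psi_0,\psi_1)\mapsto(\psi,\partial_t\psi)(t)$ form a group and are Lipschitz on $\cH$, locally uniformly in $t$.
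\end{proposition}

\begin{proof}
We show that \eqref{eq:psi} is a globally Lipschitz perturbation of a strongly continuous group on $\cH$.

\emph{The free flow.} Write $\psi_1=v'$ with $v\in C_0^{0,\alpha,\kappa}$, and let $w:=\psi_0+v$ be the sum of the extensions to $\R$. The free wave at time $t$ is $S(t)(\psi_0,v')=(\psi^t,\partial_rv^t)$, where $\psi^t$ and $v^t$ are the odd and even parts, about $r=1$, of $w(\cdot+t)-w(1+t)$. A translation by $t$ changes the weight by a factor $O((1+|t|)^{|\kappa|})$, so it increases the norms by at most such a factor. If $\psi_0$ and $v$ are test functions vanishing at $r=1$, then $w$ is bounded and Lipschitz. In that case $S(t)(\psi_0,v')\in\cH$ by Lemma \ref{lem:spaces}, and it is continuous in $t$ because $\|w(\cdot+t)-w(\cdot+s)\|_{C^\alpha}\to0$ as $s\to t$. By density, $S$ is a strongly continuous group on $\cH$.

\emph{The nonlinearity.} If $g$ is continuous and $|g|\le r^{-1}$, then $\int_1^rg$ is $1$-Lipschitz and bounded by $\log r$. Lemma \ref{lem:spaces} with $(\alpha',\kappa')=(1,-1/2)$ shows that $g\in C^{-1,\alpha,\kappa}$, with norm $\lesssim1$. By \eqref{eq:F} and $\kappa>-1$,
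\[
r|F(r,\psi_0)|\le\lambda\qquad\text{and}\qquad r\big|F(r,\psi_0)-F(r,\widetilde\psi_0)\big|\le\lambda\|\psi_0-\widetilde\psi_0\|_{\alpha,\kappa}.
\]
Hence $\cN(\psi_0,\psi_1):=(0,-F(\cdot,\psi_0))$ is a globally Lipschitz map on $\cH$.

By Picard iteration and Gronwall's inequality, the equation
\[
z(t)=S(t)(\psi_0,\psi_1)+\int_0^tS(t-s)\,\cN(z(s))\dd s
\]
has a unique solution $z\in C(\R;\cH)$, and it defines a flow with the stated properties. The first component of this equation is \eqref{eq:dAlembert}. The second component of $z$ is the distributional time derivative of the first, because this holds for free waves and the first component of $\cN$ vanishes.
\end{proof}

\subsection{Invariance for finite intervals}
We express invariance through the positions at two times. The velocity will be recovered at the very end, as a difference quotient.

\begin{proposition}[Stationarity on finite intervals]\label{prop:finite}
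Let $R<\infty$, and let $\psi$ solve \eqref{eq:dAlembert} on $[1,R]$ with data distributed according to $\vec\nu_R$. For each $h\in\R$, the law of $(\psi(t),\psi(t+h))$ in $L^2\times L^2$ does not depend on $t$.
\end{proposition}

\begin{proof}
Let $(e_j)_{j\ge1}$ be the orthonormal sine basis of $L^2([1,R])$, with $-e_j''=\omega_j^2e_j$. Let $P_N$ be the orthogonal projection onto the span of $e_1,\dots,e_N$. Under $\fb_R\otimes\fw_R$, the coefficients $x_j:=\langle\psi_0,e_j\rangle$ and $y_j:=\langle\psi_1,e_j\rangle=-\langle v,e_j'\rangle$ are independent centered Gaussians with variances $\omega_j^{-2}$ and $1$. Pairing \eqref{eq:dAlembert} with $e_j$ gives
\begin{equation}\label{eq:modes}
\langle\psi(t),e_j\rangle=x_j\cos(\omega_jt)+y_j\frac{\sin(\omega_jt)}{\omega_j}-\int_0^t\frac{\sin(\omega_j(t-s))}{\omega_j}\big\langle F(\cdot,\psi(s)),e_j\big\rangle\dd s.
\end{equation}
Let $\psi^N$ take values in the range of $P_N$ and solve \eqref{eq:modes} for $j\le N$. This is the globally Lipschitz Hamiltonian system on $\R^{2N}$ with energy
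\[
H_N=\frac12\sum_{j\le N}\big(y_j^2+\omega_j^2x_j^2\big)+V_R\Big(\sum_{j\le N}x_je_j\Big).
\]
By Liouville's theorem and conservation of energy, its flow preserves $e^{-H_N}\dd x\dd y$. Thus, for every bounded continuous $f$ on $L^2\times L^2$,
\begin{equation}\label{eq:galerkin}
\E_{\fb_R\otimes\fw_R}\Big[f\big(\psi^N(t),\psi^N(t+h)\big)\,e^{-V_R(P_N\psi_0)}\Big]\quad\text{does not depend on }t.
\end{equation}

Subtracting the equations for $\psi$ and $\psi^N$ and using \eqref{eq:F}, we obtain for $|t|\le T$ that
\[
\|\psi(t)-\psi^N(t)\|_{L^2}\le\|(1-P_N)\psi(t)\|_{L^2}+\lambda T\,\Big|\int_0^t\|\psi(s)-\psi^N(s)\|_{L^2}\dd s\Big|.
\]
The first term on the right tends to zero uniformly in $|t|\le T$, since $\psi([-T,T])$ is compact in $L^2$. By Gronwall's inequality, $\psi^N(t)\to\psi(t)$ in $L^2$ for all $t$ and all data. By \eqref{eq:Vlip}, the weights in \eqref{eq:galerkin} converge to $e^{-V_R(\psi_0)}$ and are dominated by the integrable function $\exp(\lambda\|\psi_0\|_{L^2})$. Letting $N\to\infty$ in \eqref{eq:galerkin} completes the proof.
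\end{proof}

\subsection{Invariance for the semi-infinite interval}

\begin{proposition}[Invariance]\label{prop:invariance}
For every $t\in\R$, we have $(\Psi_t)_\#\vec\nu=\vec\nu$.
\end{proposition}

\begin{proof}
Let $\psi$ be the solution on $[1,\infty)$ with data $(X,W')$, and let $\psi_R$ be the solution on $[1,R]$ with data $(X_R,W')$. Fix $M<R$. On the triangle $\{(t,r)\colon1\le r\le M-|t|\}$, formula \eqref{eq:dAlembert} involves only the reflection at $r=1$, the data on $[1,M]$, and values of the solution in the same triangle. Therefore $d(t):=\max_{1\le r\le M-|t|}|\psi-\psi_R|(t,r)$ satisfies
\[
d(t)\le\max_{[1,M]}|X-X_R|+\lambda M\,\Big|\int_0^td(s)\dd s\Big|.
\]
By Gronwall's inequality and Proposition \ref{prop:gaussian}(iii), almost surely $\psi_R\to\psi$ locally uniformly on $\R\times[1,\infty)$.

Let $\xi,\eta\in C_c^\infty((1,\infty))$. Since $D_R\to D$ in $L^1(\bP)$,
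\[
\E\Big[D\,e^{i\langle\psi(t),\xi\rangle+i\langle\psi(t+h),\eta\rangle}\Big]=\lim_{R\to\infty}\E\Big[D_R\,e^{i\langle\psi_R(t),\xi\rangle+i\langle\psi_R(t+h),\eta\rangle}\Big].
\]
By Proposition \ref{prop:finite}, this does not depend on $t$. Replace $(\xi,\eta)$ by $(\xi-\eta/h,\eta/h)$ and let $h\to0$. The function $t\mapsto\langle\psi(t),\eta\rangle$ is $C^1$ by Proposition \ref{prop:gwp}, so dominated convergence shows that
\[
\E\Big[D\,e^{i\langle\psi(t),\xi\rangle+i\langle\partial_t\psi(t),\eta\rangle}\Big]
\]
does not depend on $t$ either. This is the characteristic functional of $(\Psi_t)_\#\vec\nu$ at $(\xi,\eta)$. These pairings form a linear space of continuous functionals that separates the points of the separable Banach space $\cH$. Hence they generate its Borel $\sigma$-algebra, and the characteristic functional determines the measure.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

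By Propositions \ref{prop:gaussian}(ii) and \ref{prop:gibbs}, the measure $\vec\nu$ in \eqref{eq:nu} is a probability measure on $\cH$. Hence $\vec\mu_{n,k}:=\cT_\#\vec\nu$ is a probability measure on $\cS_{n,k}$. Let $f$ be a bounded function of the restriction of $(\psi_0,\psi_1)$ to $[1,L]$ that is continuous in the norm of $\cH$ on $[1,L]$. Propositions \ref{prop:gaussian}(iii) and \ref{prop:gibbs} give
\[
\int f\dd\vec\nu_R=\E\big[D_R\,f(X_R,W')\big]\longrightarrow\E\big[D\,f(X,W')\big]=\int f\dd\vec\nu.
\]
The limit is unique, because a measure on $\cH$ is determined by its restrictions to the intervals $[1,L]$. This proves (i).

The flow of \eqref{eq:phi} on $\cS_{n,k}$ is $\cT\circ\Psi_t\circ\cT^{-1}$. Thus (ii) follows from Proposition \ref{prop:gwp}, and (iii) follows from Proposition \ref{prop:invariance}.\qed

\end{document}
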